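\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{defn}[equation]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\length}{\operatorname{length}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}

\begin{document}

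\title{Path metric spaces which omit a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\ge b\ge c$ satisfy the strict triangle inequalities. We prove that a proper path metric space which has no triangle with these side-lengths, and whose diameter exceeds $\max\{2b,(3a-b+c)/2\}$, lies within distance $c$ of an isometrically embedded line, ray, segment or circle. The same holds for all path metric spaces, with the curve taken in an ultralimit. The constant $c$ is optimal for every triple, and the bound on the diameter is optimal whenever $b>c$ or $3a>4b$. This gives a sharp form of a theorem of Kapovich and extends it to bounded spaces.
\end{abstract}

\maketitle

For a metric space $X$, let $K_3(X)\subset \R_+^3$ be the set of triples
$$
(d(x,y),\, d(y,z),\, d(z,x)), \qquad x,y,z\in X.
$$
It lies in the cone $K=K_3(\R^2)$ cut out by the triangle inequalities. We say that $X$ {\em omits} a triple $\kappa\in K$ if $\kappa\notin K_3(X)$. Gromov \cite[Page 18]{Gromov} asked for conditions on a path metric space which guarantee that no triple is omitted. Kapovich gave the following answer.

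\begin{thm}[Kapovich \cite{Kapovich}]\label{K}
An unbounded path metric space which omits an interior point of $K$ is quasi-isometric to $\R$ or to $\R_+$.
\end{thm}

The boundary of $K$ plays a different role: it is realized as soon as $X$ has arbitrarily long geodesics, and it need not be realized in general, see \cite{Kapovich}. We consider only interior points.

Theorem \ref{K} does not say which triangles occur in a bounded space, or in a space quasi-isometric to $\R$ or $\R_+$. Nor does it relate the quasi-isometry constants to the omitted triple. Our main result addresses both points, with optimal constants.

A {\em core} in a metric space is a subset isometric either to a closed interval of $\R$ (bounded or not), or to a circle with its path metric. We let $X_\om$ denote the ultralimit of the constant sequence $(X,o)$. It contains $X$, and $X_\om=X$ if $X$ is proper. For $\kappa=(a,b,c)$ with $a\ge b\ge c$ and $a<b+c$, set
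$$
\Delta(\kappa):=\max\Big\{2b,\ \frac{3a-b+c}{2}\Big\}.
$$
Note that $\Delta(\kappa)\le a+b$.

\begin{thm}\label{main}
Let $\kappa=(a,b,c)$, where $a\ge b\ge c$ and $a<b+c$. Suppose that $X$ is a path metric space which omits $\kappa$, and that
$$
\Delta(\kappa)<\diam(X)\le\infty .
$$
Then there is a core $M\subset X_\om$ such that every point of $X_\om$ is within distance $\le c$ from $M$.
\end{thm}

Define $\wid(X)\in[0,\infty]$ as the infimum of the numbers $\rho$ such that $X_\om$ is the $\rho$-neighborhood of a core. In these terms, an arbitrary path metric space $X$ contains a triangle with the side-lengths $a,b,c$, provided that
$$
c<\wid(X), \qquad \Delta(\kappa)<\diam(X).
$$
Theorem \ref{K} is the case $\wid(X)=\infty$. It also follows that in Theorem \ref{K} one can take a $(1,2c)$-quasi-isometry, see Section \ref{exceptional}. Thus the constants depend only on the shortest side of the omitted triangle, however long the other two sides are, and however close the triangle is to being degenerate.

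In Section \ref{examples} we show that both bounds are optimal:

\begin{thm}\label{sharp}
Let $\kappa$ be as in Theorem \ref{main}.

1. For every $\rho<c$ there is an unbounded proper geodesic space $X$ which omits $\kappa$ and has $\wid(X)>\rho$.

2. Suppose that $b>c$ or $3a>4b$. Then for every $\Delta'<\Delta(\kappa)$ there is a compact geodesic space $X$ which omits $\kappa$ and has $\diam(X)>\Delta'$ and $\wid(X)>c$.
\end{thm}

In particular, $\Delta$ is the least continuous function of $\kappa$ for which Theorem \ref{main} holds. For the remaining isosceles triples, $b=c\le a\le 4b/3$, we do not know whether the bound on the diameter can be lowered.

\medskip
Here is an outline of the proof of Theorem \ref{main}. Since $\kappa$ is omitted, the side-lengths define a map $X^3\to\R^3\setminus\{\kappa\}$, and so every torus mapped to $X^3$ has a degree. We call $X$ {\em circular} if this degree is nonzero for some torus of a certain product form (Definition \ref{circular}). The proof has two parts.

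{\bf Part 1.}

\begin{thm}\label{A}
If a path metric space $X$ omits $\kappa$ and is circular, then $X_\om$ is the $c$-neighborhood of an isometrically embedded circle.
\end{thm}

The circle is a shortest loop on which the degree does not vanish.

{\bf Part 2.}

\begin{thm}\label{B}
If a path metric space $X$ omits $\kappa$, is not circular, and has diameter $>\Delta(\kappa)$, then $X_\om$ is the $c$-neighborhood of a geodesic segment, ray or line.
\end{thm}

If $d(x,y)=a$, then the spheres $S(x,b)$ and $S(y,c)$ are disjoint. Hence the {\em lens} $B(x,b)\cap B(y,c)$ has two disjoint faces, and one can count how many times a path crosses it. The main step is to show that the lenses placed along a long geodesic separate $X$. We then take a longest geodesic $\mu$ from $q$ to $p$, and a point $z$ at distance $>c$ from $\mu$. We slide a lens along a geodesic from $q$ to $z$. After interchanging $p$ and $q$ if necessary, $\mu$ crosses the first of these lenses and misses the last one. Therefore one of the lenses contains $p$, and this leads to a contradiction with the choice of $\mu$.

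\begin{rem}
The idea of detecting a triangle by the degree of the side-length map around $\kappa$ is due to Kapovich \cite{Kapovich}, who applies it to triples of points on a large tripod. We also follow him in the use of $X_\om$. That a shortest essential loop is isometrically embedded is a standard observation in systolic geometry. Spaces without large tripods have since been studied in coarse graph theory. Albrechtsen et al.\ \cite{ADE} prove that a connected graph without a large quasi-geodesic tripod has a decomposition into parts of bounded radius modelled on a path or a cycle; they too start from a longest geodesic. See \cite{GP} for excluded stars. These results do not concern prescribed side-lengths, and we do not use them.
\end{rem}

\section{Preliminaries}

\begin{convention}
Throughout the paper $\kappa=(a,b,c)$, where $a\ge b\ge c$ and $a<b+c$. We set $e:=a-b$. Thus
$$
0\le e<c, \qquad \Delta:=\Delta(\kappa)=\max\Big\{2b,\ a+\frac{c+e}{2}\Big\}\ge b+c.
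$$
Homology has integer coefficients.
\end{convention}

\subsection{Paths and balls}

We write $B(x,r)$ for the open ball, $S(x,r)$ for the sphere, and $N_r(E)=\{x: d(x,E)\le r\}$. Open balls in a path metric space are path-connected. The concatenation of paths is denoted $\al*\be$, and the reverse of $\al$ is $\bar\al$. A map $f:X\to Y$ is a {\em $(1,A)$-quasi-isometry} if it changes distances by at most $A$ and $N_A(f(X))=Y$.

An {\em $\eps$-geodesic} is a path whose length exceeds the distance between its end-points by at most $\eps$. Its subpaths are again $\eps$-geodesics. Let $\nu$ be an $\eps$-geodesic starting at $q$, parameterized by the arc-length, and let $F=d(q,\cdot)$. Then $t-\eps\le F(\nu(t))\le t$. Hence, if $x$ precedes $y$ on $\nu$, the subpath $\nu_{xy}$ between them satisfies
\begin{equation}\label{up}
0\le d(x,y)\le \length(\nu_{xy})\le F(y)-F(x)+\eps .
\end{equation}

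The next lemma allows us to slide a chord of a fixed length along a path which need not be a geodesic.

\begin{lem}\label{chords}
Let $\nu:[0,\ell]\to X$ be a path with $d(\nu(0),\nu(\ell))>r>0$. Then the set
$$
\{(s,t): 0\le s\le t\le \ell,\ d(\nu(s),\nu(t))=r\}
$$
contains a connected subset which meets both $\{s=0\}$ and $\{t=\ell\}$.
\end{lem}
\begin{proof}
We use the Phragm\'en--Brouwer property of the closed disk: if a closed subset separates two points, then so does one of its components (see \cite[Chapter II]{Wilder}). In the triangle $0\le s\le t\le\ell$, our set misses the side $s=t$ and separates it from the vertex $(0,\ell)$. A component which does the same meets the other two sides.
\end{proof}

\subsection{Ultralimits}

Fix a nonprincipal ultrafilter $\om$ on $\N$. The space $X_\om$ consists of the bounded sequences in $X$ with the distance $\lim_\om d(x_i,y_i)$, where sequences at distance zero are identified. Note that $X_\om$ may realize a triple which $X$ omits. For this reason we argue in $X$ itself, and pass to the limit only at the end, by means of the following lemma.

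\begin{lem}\label{limit}
Let $o\in X$ and $\eps_i\to0$. Let $M_i$ be a sequence of segments, or a sequence of circles whose lengths converge to a positive real number. Suppose that $f_i:M_i\to X$ changes distances by at most $\eps_i$, and that
$$
B(o,i)\subset N_{c+\eps_i}(f_i(M_i)).
$$
Then $X_\om=N_c(M)$ for a core $M$, which is an interval or a circle respectively.
\end{lem}
\begin{proof}
Choose $m_i\in M_i$ so that $d(o,f_i(m_i))$ is bounded. The ultralimit of $(M_i,m_i)$ is a closed interval or a circle, and the ultralimit of the maps $f_i$ embeds it isometrically in $X_\om$. Let $M$ be the image. If $(x_i)$ is a bounded sequence, then for large $i$ there is $n_i\in M_i$ with $d(x_i,f_i(n_i))\le c+\eps_i+1/i$. The distances $d(m_i,n_i)$ are bounded, so $(f_i(n_i))$ is a point of $M$ within distance $c$ from $(x_i)$.
\end{proof}

\section{Topology of lenses}\label{lenses}

In Sections \ref{lenses}--\ref{proofB}, $X$ is a path metric space which omits $\kappa$.

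Let $(r,r')$ be either $(a,b)$ or $(b,a)$. An {\em $r$-pair} is an ordered pair $P=(x,y)$ with $d(x,y)=r$. Its {\em lens} is
$$
\La_P:=B(x,r')\cap B(y,c).
$$
Since $r\ge c$, we have $x\notin\La_P$. Since $\kappa$ is omitted, we get a map
$$
g_P:X\to\R^2\setminus0, \qquad g_P(z)=(d(x,z)-r',\ d(y,z)-c).
$$
Define $\theta:\R^2\setminus 0\to\R/\Z$ by $\theta(s,t)=t/(s+t)$ if $s,t<0$, and $\theta(s,t)=0$ otherwise. This map is continuous and is a homotopy equivalence. The composition $\theta\circ g_P$ vanishes exactly outside $\La_P$.

For a path $\ga$ in $X$, define the {\em crossing number} $I_P(\ga)\in\R$ as the increment of a continuous lift of $\theta\circ g_P\circ\ga$ to $\R$. It is additive under concatenation, and it is continuous in $(P,\ga)$, where paths are given the uniform topology. If $\ga$ is a loop, then $I_P(\ga)$ is, up to a fixed sign, the winding number of $g_P\circ\ga$ around $0$.

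\begin{lem}\label{cross}
Let $P=(x,y)$ be an $r$-pair and $\ga$ a path.

1. If the end-points of $\ga$ are outside $\La_P$, then $I_P(\ga)\in\Z$. If $\ga$ misses $\La_P$, then $I_P(\ga)=0$.

2. Suppose that $\ga\cap B(y,c)\subset B(x,r')$. If $\ga$ is a loop, or if its end-points are outside $\La_P$, then $I_P(\ga)=0$.

3. If $\ga\subset B(x,r')\cup B(y,c)$ starts at $x$ and ends outside $B(x,r')$, then $I_P(\ga)=1$.

4. Let $d(x,z)=r'$, and let $\ga$ be a $\del$-geodesic from $x$ to $z$, where $\del$ is less than the positive number $|d(y,z)-c|$. Then $I_P(\ga)=1$ if $d(y,z)<c$, and $I_P(\ga)=0$ if $d(y,z)>c$.
\end{lem}
\begin{proof}
Part 1 is clear. On the complement of $\{s\ge0,t<0\}$, the formula for $\theta$ defines a continuous function with values in $[0,1)$. This gives Part 2. On $\{s<0\}\cup\{t<0\}$, the map $\theta$ has the continuous lift $t^-/(s^-+t^-)$, where $t^-=\max\{-t,0\}$. This gives Part 3. In Part 4, the points of $\ga$ outside $B(x,r')$ are within distance $\del$ from $z$, by (\ref{up}). Hence Part 3 applies if $d(y,z)<c$, and Part 2 applies if $d(y,z)>c$.
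\end{proof}

Next, consider the map
$$
G_r:X^2\times X\to\R^3\setminus0,
$$
$$
G_r(x,y,z)=(d(x,y)-r,\ d(x,z)-r',\ d(y,z)-c).
$$
Given loops $\pi$ in $X^2$ and $\ga$ in $X$, let
$$
\deg_r(\pi,\ga):=(G_r)_*([\pi]\times[\ga])\in H_2(\R^3\setminus 0)=\Z.
$$
This number is bilinear in the homology classes $[\pi]$ and $[\ga]$.

\begin{defn}\label{circular}
The space $X$ is {\em circular} if $\deg_r(\pi,\ga)\ne0$ for some $r\in\{a,b\}$ and some loops $\pi,\ga$.
\end{defn}

\begin{lem}\label{transport}
Suppose that $X$ is not circular. Let $P_0,P_1$ be $r$-pairs which are connected by a path in $\{(x,y)\in X^2: d(x,y)\ge r\}$. Then $I_{P_0}(\ga)=I_{P_1}(\ga)$ for every loop $\ga$.
\end{lem}
\begin{proof}
Let $W_+$ and $W_-$ be the complements in $\R^3$ of the nonpositive and the nonnegative half of the first coordinate axis, respectively. The given path $\pi_+$ from $P_0$ to $P_1$ satisfies $G_r(\pi_+\times\ga)\subset W_+$.

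Write $P_j=(x_j,y_j)$. Choose $\del>0$ smaller than the minimum of $|g_{P_j}|$ on $\ga$, for $j=0,1$. Keep $x_j$ fixed and move $y_j$ to $x_j$ along a $\del$-geodesic. While the moving point is within distance $\del$ from $y_j$, the last two coordinates of $G_r$ have no common zero on $\ga$. At all other times its distance to $x_j$ is less than $r$, so the first coordinate of $G_r$ is negative. Joining these two paths by a path in the diagonal of $X^2$, we obtain a path $\pi_-$ from $P_1$ to $P_0$ with $G_r(\pi_-\times\ga)\subset W_-$.

The Mayer--Vietoris boundary map
$$
H_2(\R^3\setminus0)\to H_1(W_+\cap W_-)=H_1(\R^2\setminus0)
$$
sends $\deg_r(\pi_+*\pi_-,\ga)=0$ to $\pm([g_{P_1}\circ\ga]-[g_{P_0}\circ\ga])$. Hence the two winding numbers are equal.
\end{proof}

\section{Proof of Theorem \ref{A}}

Suppose that $\deg_r$ is not identically zero. The group $H_1(X^2)=H_1(X)\oplus H_1(X)$ is generated by the diagonal loops $(\al,\al)$ and the loops $(\al,y)$ with constant second coordinate. On the diagonal, the first coordinate of $G_r$ equals $-r$, so the diagonal loops give degree zero. Hence there is a loop $\al$ such that the homomorphism
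$$
\psi:H_1(X)\to\Z,\qquad \psi(\ga)=\deg_r((\al,y),\ga),
$$
is nonzero. As $X$ is path-connected, $\psi$ does not depend on $y$.

Let $\psi(\ga)\ne0$ and $y\in X$. A map of nonzero degree cannot take values in an open half-space, so the last coordinate of $G_r$ vanishes somewhere on the torus $(\al,y)\times\ga$. Thus $\ga$ meets $S(y,c)$ for every $y\in X$. It follows that $X=N_c(\ga)$. Taking $y\in\ga$, we also see that $\length(\ga)\ge2c$.

Every loop is a uniform limit of rectifiable loops, and $\psi$ is locally constant in the uniform topology. Therefore
$$
\ell:=\inf\{\length(\ga):\psi(\ga)\ne0\}
$$
is finite and positive. Given $\eps>0$, take a loop $\ga$ with $\psi(\ga)\ne0$ and $\length(\ga)<\ell+\eps$, parameterized by the arc-length. Suppose that the points $s,t$ divide the parameter circle into arcs of lengths $\ell_1\le\ell_2$. A path $\si$ from $\ga(s)$ to $\ga(t)$ splits $\ga$ into two loops of length at most $\ell_2+\length(\si)$, and $\psi$ is nonzero on one of them. Hence $\length(\si)\ge\ell-\ell_2>\ell_1-\eps$, and
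$$
\ell_1-\eps\le d(\ga(s),\ga(t))\le\ell_1 .
$$
So $\ga$ changes distances by at most $\eps$. Theorem \ref{A} now follows from Lemma \ref{limit}. \qed

\section{Proof of Theorem \ref{B}}\label{proofB}

Suppose that $X$ is not circular. Fix points $p,q\in X$ and a number $\eps$ with
$$
L:=d(p,q)>\Delta,\qquad 0<2\eps<\min\{L-\Delta,\ c-e\}.
$$
Set $F:=d(q,\cdot)$. Let $U\subset V$ be the path components of $\{F\ge a\}$ and of $\{F\ge b\}$, respectively, which contain $p$. We write
$$
\partial U:=U\cap S(q,a),\qquad \partial V:=V\cap S(q,b).
$$
Both sets are nonempty, as one sees by following a path from $p$ to $q$. Our goal is Proposition \ref{slide}, which says that the points of $V$ with $F\le L$ are close to any $\eps$-geodesic from $q$ to $p$.

\begin{lem}\label{high}
Let $\nu$ be an $\eps$-geodesic from $q$ to $z$. If $\nu$ contains a point $y\in B(p,c)$ with $F(y)\ge L-e-\eps$, then $z\in U$.
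\end{lem}
\begin{proof}
Along a path of length $<c$ from $p$ to $y$ we have
$$
F\ge\frac{L+F(y)-c}{2}\ge L-\frac{c+e+\eps}{2}>a.
$$
Along $\nu$ between $y$ and $z$ we have $F\ge L-e-2\eps>a$, by (\ref{up}).
\end{proof}

\subsection{Lenses separate}

\begin{prop}\label{separate}
$I_{(q,y)}(\ga)=0$ for every $y\in\partial U$ and every loop $\ga$.
\end{prop}
\begin{proof}
By Lemma \ref{transport}, the function $\phi:=I_{(q,y)}$ on loops does not depend on $y\in\partial U$. Moreover, if $x$ is the first point of $S(p,a)$ on some path starting at $q$, then
\begin{equation}\label{other}
\phi=I_{(x,p)} \quad\hbox{on loops},
\end{equation}
since we can move $(q,y)$ to $(q,p)$, and then to $(x,p)$, keeping the distance $\ge a$.

For $y\in\partial U$ and $z\in S(q,b)$, set $\chi_y(z)=1$ if $d(y,z)<c$, and $\chi_y(z)=0$ if $d(y,z)>c$. As $\kappa$ is omitted, $\chi_y$ is a locally constant function on all of $S(q,b)$. Fix $y_0\in\partial U$, and let $E:=\{F\ge b\}$. For $j=0,1$, let $E_j$ be the set of points $z\in E$ for which there are a point $z_j\in S(q,b)$ and a path $\be_j\subset E$ from $z_j$ to $z$ with
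$$
\chi_{y_0}(z_j)=j,\qquad \length(\be_j)<F(z)-b+\eps.
$$
Applying (\ref{up}) to $\eps/2$-geodesics, we see that $E=E_0\cup E_1$.

\medskip
{\bf Step 1:} If $E_0\cap E_1=\emptyset$, then $\phi=0$.

We check that each $E_j$ is open in $E$. Let $z\in E_j$. If $F(z)>b$, we can extend $\be_j$ by a short path to any nearby point. If $F(z)=b$, the constant path shows that $j=\chi_{y_0}(z)$. A short path from a nearby point $z'\in E$ to $z$ first meets $S(q,b)$ at a point where $\chi_{y_0}=j$. So again $z'\in E_j$.

Write $g_{(q,y_0)}=(s,t)$. Consider the function on $X$ which equals $j$ on $E_j$ and $t^-/(s^-+t^-)$ on $B(q,b)$. The latter expression tends to $\chi_{y_0}(z)$ at each $z\in S(q,b)$. Hence this function is a continuous lift of $\theta\circ g_{(q,y_0)}$ to $\R$, and $\phi=0$.

\medskip
It remains to obtain a contradiction from a point $z\in E_0\cap E_1$. Let $z_j,\be_j$ be as above. Let $\nu_j$ be a $\del$-geodesic from $q$ to $z_j$ followed by $\be_j$. For small $\del$, both $\nu_0$ and $\nu_1$ are $\eps$-geodesics from $q$ to $z$. Given $y\in\partial U$, Parts 1 and 4 of Lemma \ref{cross} show that, for all sufficiently small $\del$,
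$$
\phi(\nu_1*\bar\nu_0)=\chi_y(z_1)-\chi_y(z_0).
$$
Taking $\del$ which is small enough for both $y$ and $y_0$, we find that the right-hand side equals $1$. Therefore
\begin{equation}\label{bad}
d(y,z_0)>c\quad\hbox{for all } y\in\partial U.
\end{equation}
From now on we fix $\eps$-geodesics $\nu_0,\nu_1$ as above, with $\phi(\nu_1*\bar\nu_0)=1$.

\medskip
{\bf Step 2:} The path $\be_0$ misses $U$, and
\begin{equation}\label{low}
F<L-e-\eps\quad\hbox{on } (\nu_0\cup\nu_1)\cap B(p,c).
\end{equation}

Indeed, going back along $\be_0$ from a point of $U$, we would reach a point $y\in\partial U$. By (\ref{up}), $d(z_0,y)\le e+\eps<c$, contrary to (\ref{bad}). In particular $z\notin U$, and (\ref{low}) follows from Lemma \ref{high}.

\medskip
{\bf Step 3:} The path $\nu_0$ misses $B(p,c)$.

Suppose that $z'\in\nu_0\cap B(p,c)$. Then $F(z')>L-c>b+\eps$, so $z'$ lies on $\be_0$ and $z'\notin U$. A path of length $<c$ from $p$ to $z'$ therefore contains a point $y\in\partial U$. As $d(p,y)\ge L-a$, we have $d(y,z')<c-L+a$. By (\ref{up}) and (\ref{low}),
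$$
d(z_0,z')\le F(z')-b+\eps<L-a.
$$
Hence $d(y,z_0)<c$, contrary to (\ref{bad}).

\medskip
{\bf Step 4:} $\phi(\nu_1*\bar\nu_0)=0$.

If $\nu_1$ also misses $B(p,c)$, this is immediate from (\ref{other}). Otherwise, let $x$ be the first point of $\nu_1$ on $S(p,a)$. Then $F(x)\ge L-a$. Every $z'\in\nu_1\cap B(p,c)$ comes after $x$, so (\ref{up}) and (\ref{low}) give
$$
d(x,z')\le F(z')-F(x)+\eps<(L-e)-(L-a)=b.
$$
Thus $(\nu_1*\bar\nu_0)\cap B(p,c)\subset B(x,b)$. The assertion follows from (\ref{other}) and Part 2 of Lemma \ref{cross}. This is the required contradiction.
\end{proof}

Now fix an $\eps$-geodesic $\mu$ from $q$ to $p$.

\begin{cor}\label{one}
$I_P(\mu)=1$ for every $a$-pair $P=(q,y)$ with $y\in\partial U$, and for every $b$-pair $P=(q,z)$ with $z\in\partial V$.
\end{cor}
\begin{proof}
Let $y\in\partial U$, $z\in\partial V$. By Proposition \ref{separate}, $I_{(q,y)}$ takes the same value on all paths from $q$ to $p$. We compute it on an $\eps$-geodesic from $q$ to $y$ followed by a path in $U$. By (\ref{up}), the points of the first piece with $F\ge b$ are within distance $e+\eps<c$ from $y$. The second piece misses the lens. So the value is $1$, by Parts 3 and 1 of Lemma \ref{cross}. This proves the first assertion.

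We can compute the same number on a $\del$-geodesic from $q$ to $z$ followed by a path in $V$. Then Part 4 of Lemma \ref{cross} yields
\begin{equation}\label{near}
d(y,z)<c\quad\hbox{for all } y\in\partial U,\ z\in\partial V.
\end{equation}

Let $z_1\in\partial V$ and $y_1\in\partial U$ be the last points of $\mu$ on $S(q,b)$ and on $S(q,a)$. By (\ref{up}), $d(z_1,y_1)\le e+\eps$, and the points of $\mu$ which precede $y_1$ and have $F\ge a$ are within distance $\eps$ from $y_1$. Since $e+2\eps<c$, the part of $\mu$ up to $y_1$ lies in $B(q,a)\cup B(z_1,c)$. The rest of $\mu$ misses $B(q,a)$. Hence $I_{(q,z_1)}(\mu)=1$.

Finally, let $\mu'$ be a $\del$-geodesic from $q$ to $y_1$ followed by a path in $U$ to $p$. For small $\del$, (\ref{near}) and Part 4 of Lemma \ref{cross} give
$$
I_{(q,z)}(\mu')=I_{(q,z_1)}(\mu')=1 .
$$
The $b$-pairs $(q,z)$ and $(q,z_1)$ are connected in $\{q\}\times V$. By Lemma \ref{transport}, they have the same crossing number on the loop $\mu*\bar\mu'$. Therefore $I_{(q,z)}(\mu)=1$.
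\end{proof}

\subsection{Sliding a lens}

\begin{prop}\label{slide}
If $z\in V$ and $F(z)\le L+\eps$, then $d(z,\mu)<c+4\eps$.
\end{prop}
\begin{proof}
It suffices to prove that $d(z,\mu)<c$ for $z\in V$ with $F(z)\le L-2\eps$. Indeed, if $F(z)>L-2\eps$, take the last point with $F=L-2\eps$ on an $\eps$-geodesic from $q$ to $z$. This point belongs to $V$ and is within distance $4\eps$ from $z$.

So suppose that $z\in V$, $F(z)\le L-2\eps$ and $d(z,\mu)\ge c$. Set
$$
(r,r'):=(a,b)\ \hbox{ if } z\in U,\qquad (r,r'):=(b,a)\ \hbox{ if } z\notin U.
$$
If $F(z)=r$, then $I_{(q,z)}(\mu)=1$ by Corollary \ref{one}, although $\mu$ misses $B(z,c)$. Hence $F(z)>r$.

Take an $\eps/2$-geodesic from $q$ to $z$, and let $y_*$ be its last point on $S(q,r)$. By Corollary \ref{one}, $I_{(q,y_*)}(\mu)=1$. For $y\in S(q,r)$ the number $I_{(q,y)}(\mu)$ is continuous in $y$, and it is an integer since $L>a$. So there is $0<\del\le\eps/2$ such that it equals $1$ whenever $d(y,y_*)\le\del$. Replace the part of our path before $y_*$ by a $\del$-geodesic. We obtain an $\eps$-geodesic $\nu:[0,\ell]\to X$ from $q$ to $z$, all of whose points on $S(q,r)$ are within distance $\del$ from $y_*$.

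Let $\Ga$ be the connected set which Lemma \ref{chords} provides for $\nu$ and $r$. For $(s,t)\in\Ga$ consider the $r$-pair $P=(x,y)=(\nu(s),\nu(t))$. Let $\ga_s$ be the path which goes from $x$ back to $q$ along $\nu$, and then to $p$ along $\mu$. The function
$$
J(s,t):=I_P(\ga_s)
$$
is continuous on $\Ga$. If $s=0$, then $J=1$ by the choice of $\del$.

If $t=\ell$, then $J=0$. Indeed, in this case $y=z$, and $\mu$ misses $B(z,c)$. If a point $x'\in B(z,c)$ precedes $x$ on $\nu$, then
$$
d(x',x)+r\le\length(\nu_{x'z})<c+\eps,
$$
so $d(x',x)<\eps<r'$. Thus Part 2 of Lemma \ref{cross} applies to $\ga_s$.

Since $\Ga$ is connected, $J$ is not an integer at some point of $\Ga$. For the corresponding pair $P=(x,y)$ we have $x\notin\La_P$, and therefore $p\in\La_P$. This means that $d(p,y)<c$ and $d(p,x)<r'$. By (\ref{up}),
$$
F(y)\ge F(x)+r-\eps>L-r'+r-\eps.
$$

{\bf Case 1:} $z\in U$. Then $r-r'=e\ge0$, and $F(z)\ge F(y)-\eps>L-2\eps$. This contradicts the choice of $z$.

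{\bf Case 2:} $z\notin U$. Then $F(y)>L-e-\eps$, and Lemma \ref{high} gives $z\in U$, again a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

Fix $o\in X$. By Lemma \ref{limit}, it suffices to find, for every $R$ and every small $\eps$, an $\eps$-geodesic $\mu$ with $B(o,R)\subset N_{c+4\eps}(\mu)$.

Suppose first that $X$ is unbounded. Choose $q$ with $d(o,q)>R+\Delta+1$. Then choose $p\in B(o,R)$ so that $F\le F(p)+\eps$ on $B(o,R)$. This ball is path-connected, and $F>\Delta+1$ on it. So it is contained in $V$, and Proposition \ref{slide} applies to all of its points.

Suppose now that $X$ is bounded. Let $3\eps<\min\{\diam(X)-\Delta,\,c-e\}$, and choose $p,q$ with $L=d(p,q)>\diam(X)-\eps$. Let $V'$ be defined in the same way as $V$, with $p$ and $q$ interchanged. Applying Proposition \ref{slide} to $\mu$ and to $\bar\mu$, we get
$$
V\cup V'\subset N_{c+4\eps}(\mu).
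$$
Since $L>2b$, we have $N_b(p)\subset B(p,L-b)\subset V$, and likewise $N_b(q)\subset V'$. Given $z\in X$ outside these two closed balls, follow a path from $z$ until it first meets one of them. Up to that moment the path stays at distance $\ge b$ from both $p$ and $q$. Hence $z\in V\cup V'$. Thus $X=V\cup V'$.

This proves Theorem \ref{B}. Together with Theorem \ref{A}, it gives Theorem \ref{main}. \qed

\section{Examples}\label{examples}

In this section we prove Theorem \ref{sharp}. All products are given the maximum metric. For $D>0$ and $N\in\N$ let
$$
Y:=(\R/2D\Z)^N.
$$
This is a compact geodesic space of diameter $D$. Given $\eta>0$, we let $Y_0\subset Y$ be the image of $\frac{D}{m}\Z^N$, where $m>D/\eta$ is an integer. Then $Y=N_\eta(Y_0)$, and the distances in $Y_0$ are rational multiples of $D$. We will use two properties of $Y$.

\medskip
(i) Given at most $N$ points of $Y$, there is a point of $Y$ at distance $D$ from each of them: let its $j$-th coordinate be antipodal to that of the $j$-th point. Hence some point of $Y_0$ is at distance $\ge D-\eta$ from each of them.

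(ii) A triangle in $\R\times Y$ with all sides $>D$ is degenerate, since it has the same side-lengths as its projection to $\R$.

\medskip
The spaces below are proper, so $X_\om=X$. An {\em $\eta$-net} in $M$ is a subset whose closed $\eta$-neighborhood contains $M$.

\begin{prop}\label{ex1}
For every small $\eta>0$ there is an unbounded proper geodesic space $X$ which omits $\kappa$ and has $\wid(X)\ge c-2\eta$.
\end{prop}
\begin{proof}
Take $X=\R\times Y$, where $D=c-\eta$ and $N>2c/\eta+1$. By (ii), $X$ omits $\kappa$. In computing the width we need only consider cores $M$ which are lines or rays. The set $M\cap([-c,c]\times Y)$ is isometric to a subset of $\R$ of diameter $\le2c$, so it has an $\eta$-net of at most $N$ points. By (i), some point $(0,y)$ is at distance $\ge D$ from this net. Its distance from $M$ is at least $D-\eta$.
\end{proof}

By a {\em hair} we mean a segment attached to a space at one end-point, its {\em base}. The other end-point is its {\em tip}.

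\begin{prop}\label{ex2}
Suppose that $b>c$ and $b<L<2b$. Then there is a compact geodesic space $X$ which omits $\kappa$ and has $\diam(X)\ge L$, $\wid(X)>c$.
\end{prop}
\begin{proof}
Choose $0<\eta<c/2$ with $b-8\eta>\max\{c,L/2\}$. Let $D=c-\eta$ and $N>4L/\eta+1$. Form $X$ from $[0,L]\times Y$ by attaching a hair of length $4\eta$ at each point of $\{L/2\}\times Y_0$. Extend the projections to $[0,L]$ and to $Y$ so that they are constant on the hairs.

Two points of $X$ which project to $t,t'\in[0,L]$ are within distance $\max\{|t-t'|,D\}+8\eta$. If their distance is $\ge b$, then $|t-t'|>L/2$, so neither of them lies on a hair. Hence a triangle with the side-lengths $a,b,c$ would lie in $[0,L]\times Y$, contrary to (ii).

We have $L\le\diam(X)\le2L$. A core $M\subset X$ thus has length $\le4L$, and it has an $\eta$-net of at most $N$ points. Choose $y\in Y_0$ at distance $\ge D-\eta$ from the projections of these points to $Y$. The tip of the hair at $(L/2,y)$ is at distance $\ge4\eta+D-\eta=c+2\eta$ from the net, and so at distance $\ge c+\eta$ from $M$.
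\end{proof}

Our last example accounts for the second term in the definition of $\Delta$.

\begin{prop}\label{ex3}
Suppose that $3a+c>5b$. Then for every $L<\Delta$ sufficiently close to $\Delta$ there is a compact geodesic space $X$ which omits $\kappa$ and has $\diam(X)\ge L$, $\wid(X)>c$.
\end{prop}
\begin{proof}
Set $w:=(b+c-a)/2$, so that $c=e+2w$. The hypothesis says that $3e+c>2b$. It implies that $\Delta=a+e+w$ and, as $b\ge c$, that $w<e$. Write
$$
L=a+e+h,\qquad \max\{0,2w-e\}<h<w.
$$
Let $\eta>0$ be so small that the strict inequalities below hold, and let $\eta/(c-h)$ be irrational. Set
$$
t_0=e+h+\eta,\qquad t_1=b+h+5\eta,\qquad t_2=a-5\eta,
$$
$$
D=c-h-6\eta,\qquad H=h+9\eta,\qquad N>4L/\eta+1.
$$
Then
$$
t_0<t_1<t_2-\eta,\qquad t_2+H<L,\qquad \max\{t_2-t_1,\,L-t_2\}<D,
$$
and $D-4\eta$ is not a distance in $Y_0$.

The space $X$ is the union of the following pieces, with the path metric.

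1. The {\em block} $[t_1,L]\times Y$.

2. The {\em stem}, a segment of length $t_0$ with end-points $q$ and $o$.

3. For each $y\in Y_0$, a {\em strand} of length $t_1-t_0$ connecting $o$ to $(t_1,y)$.

4. For each $y\in Y_0$, a hair of length $H$ with the base $(t_2,y)$.

Let $F=d(q,\cdot)$. On the block, $F(t,y)=\max\{t,\,t_1+d(y,Y_0)\}$. This number lies in $[t,t+\eta]$, and it equals $t$ if $t\ge t_1+\eta$. The maximum of $F$ on $X$ is $L$, so $L\le\diam(X)\le2L$.

\medskip
{\bf The width.} Collapsing the strands and the hairs, we project the complement of the stem to $Y$ without increasing the lengths of paths. Let $M$ be a core, and take an $\eta$-net in $M$ of at most $N$ points. Choose $y\in Y_0$ at distance $\ge D-\eta$ from the projections of those points of the net which are not on the stem. Consider a path from the tip of the hair at $(t_2,y)$ to the net. If it passes through $o$, its length is at least $t_2+H-t_0=b+3\eta$. Otherwise its length is at least $H+D-\eta=c+2\eta$. Hence $\wid(X)\ge c+\eta$.

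\medskip
{\bf Two points outside the stem are at distance $<a$.} The distance from a point of a hair to a point of the block or of a hair is at most
$$
2H+D=c+h+12\eta<c+e\le a.
$$
The distance from a point of the block to a point of the block or of a strand is at most
$$
t_1-t_0+\max\{L-t_1,D\}=\max\{a-\eta,\ a+2w-e-h-2\eta\}<a.
$$
Finally, a point of a strand and a point of a strand or of a hair lie on a loop through $o$ of length at most
$$
(t_1-t_0)+D+H+(t_2+H-t_0)=2b+2w+10\eta<2a.
$$

\medskip
{\bf The space $X$ omits $\kappa$.} Suppose that $d(x,y)=a$ and that $d(x,z)$, $d(y,z)$ are equal to $b,c$ in some order. By the above, we may assume that $x$ lies on the stem. The distance from a point of the stem to any other point is the absolute difference of the values of $F$. As the triangle is nondegenerate, $y$ and $z$ are not on the stem. Therefore $F(y)\ge a$, $F(z)\ge c$, and
$$
\la:=F(y)-F(z)=a-d(x,z)\ge e,\qquad d(y,z)=\la+2w\ge c.
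$$
We show that $d(y,z)=\la+2w$ is impossible. Since $F\le t_1<a$ on the strands, there are two cases.

{\bf Case 1:} $y$ is in the block. Its first coordinate is $t=F(y)\in[a,L]$. If $z$ is in the block, then
$$
d(y,z)\le\max\{\la+\eta,D\}<\la+2w.
$$
If $z$ is on a strand, then, since $D+t_1-a=2w-\eta$,
$$
d(y,z)\le t_1-F(z)+\max\{t-t_1,D\}=\la+\max\{0,D+t_1-t\}<\la+2w.
$$
If $z$ is on a hair, at distance $\rho$ from its base, then $\rho=t-\la-t_2\le h+5\eta$. Hence $\rho<w$, $\rho+D<c$, and
$$
d(y,z)\le\rho+\max\{\la+\rho,D\}<\la+2w.
$$

{\bf Case 2:} $y$ is on a hair. Then $F(z)\le t_2+H-e<t_1$, so $z$ is on a strand. A path from $y$ to $z$ through $o$ has length at least
$$
\la+2(F(z)-t_0)\ge\la+2(c-t_0)=\la+2(2w-h-\eta)>\la+2w.
$$
So a shortest path avoids $o$. Let $\rho$ be the distance between the points of $Y_0$ which label the hair and the strand. Then
$$
\la+2w=d(y,z)=(F(y)-t_2)+\max\{t_2-t_1,\rho\}+(t_1-F(z)).
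$$
This gives $\rho=2w+t_2-t_1=D-4\eta$, which is not a distance in $Y_0$.
\end{proof}

Part 1 of Theorem \ref{sharp} follows from Proposition \ref{ex1}. If $3a+c>5b$, Part 2 follows from Proposition \ref{ex3}. Otherwise $\Delta=2b$, the hypothesis of Part 2 forces $b>c$, and Proposition \ref{ex2} applies. \qed

\begin{rem}
Circles cannot be dropped from Theorem \ref{main}. The perimeter of a nondegenerate triangle in a circle equals the length of the circle, so all sufficiently long circles omit $\kappa$.
\end{rem}

\section{Exceptional cases}\label{exceptional}

We conclude with the consequences of Theorem \ref{main} for the unbounded spaces which appear as exceptions in \cite{Kapovich}. It is shown there that a path metric space quasi-isometric to $\R$ or $\R_+$ is $(1,A)$-quasi-isometric to it for some $A$. One omitted triple gives a value of $A$.

\begin{cor}\label{qi}
An unbounded path metric space $X$ which omits $\kappa$ admits a $(1,2c)$-quasi-isometry to $\R$ or to $\R_+$.
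\end{cor}
\begin{proof}
The core $M$ in Theorem \ref{main} is unbounded, so it is an interval. Let $f:X\to M$ be a nearest-point projection. It changes distances by at most $2c$. The closed convex hull $M'$ of $f(X)$ is a line or a ray. An interval of length $>2c$ in $M'\setminus f(X)$ would split $X$ into two nonempty sets at a positive distance from each other. Since $X$ is connected, $M'=N_{2c}(f(X))$.
\end{proof}

\begin{rem}
The factor $2$ cannot be replaced by a smaller universal constant. Attach $n$ hairs of length $1$ to the end-point of a ray. The resulting tree omits $(2+2\eta,1+2\eta,1+2\eta)$ for every $\eta>0$, since such a triangle would span a tripod with two legs of length $1+\eta$. If a map from this tree to $\R$ changes distances by at most $A$, then the images of the $n$ tips lie in an interval of length $2+A$. Hence $2-A\le(2+A)/(n-1)$, that is, $A\ge2-4/n$.
\end{rem}

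\begin{cor}
Let $X$ be an unbounded path metric space.

1. If $c<\wid(X)$, then $\kappa\in K_3(X)$.

2. If $\kappa\in K_3(X)$, then $b+c-a\le6\wid(X)$.

In particular, $K_3(X)$ contains the interior of $K$ if and only if $\wid(X)=\infty$.
\end{cor}
\begin{proof}
Part 1 follows from Theorem \ref{main}. If $\wid(X)<\rho$, then a nearest-point projection to a suitable core is a map $X\to\R$ which changes distances by at most $2\rho$. All triangles in $\R$ are degenerate, so the vertices of any triangle in $X$ can be labelled so that $d(x,y)+d(y,z)-d(x,z)\le6\rho$. This proves Part 2.
\end{proof}

\end{document}
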